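\documentclass[aps,pra,onecolumn,amsmath]{revtex4-1}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nup}{N_{\uparrow}}
\newcommand{\Ndown}{N_{\downarrow}}

\begin{document}

\title{Universal relations for the natural orbitals of the two-dimensional spin-1/2 Fermi gas with contact interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that at large momenta the entire one-body density matrix of a two-dimensional Fermi gas with contact interactions approaches $p^{-2}C(x)p^{-2}$ in trace norm, where $C(x)$ is the local contact. This yields three universal relations that involve no prescribed basis. The $n$th natural occupation number is asymptotic to $(\int\!\sqrt{C}/4\pi n)^2$. The energy is a sum over natural orbitals, with a counterterm that contains two entropies of the contact density. The smallest infidelity attainable with $M$ orbitals per spin is asymptotic to $(\int\!\sqrt{C}/4\pi)^2/M$. The results hold in a periodic box for all particle numbers, scattering lengths and bounded external potentials.
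\end{abstract}

\maketitle

\section{Introduction}

Few exact results are available for quantum systems whose interactions are too strong for perturbation theory. Ultracold fermions are a favorable case, because the range of the force is negligible and the wave function has a known singularity wherever two atoms meet. Tan showed that in three dimensions (3D) the strength of this singularity, the contact, controls the tail of the momentum distribution, the energy and the pressure \cite{Tan}. His relations have been rederived in field theory \cite{Braaten}, confirmed in experiments \cite{Stewart}, and proved rigorously for one impurity in a Fermi gas \cite{Moser}.

In two dimensions (2D), the tail and the energy theorem go back to refs. \cite{Tanarxiv,Combescot,Castin}. Valiente, Zinner and M{\o}lmer obtained the energy, adiabatic, virial and pressure relations by Tan's method, allowing for a trap \cite{VZM}. Zhang and Tan \cite{Zhang}, extending a 3D result \cite{TanTrap}, later expressed the energy through the occupations of the trap levels. They also found the short-distance singularity of the density matrix and the occupations of high levels.

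These results concern a basis chosen in advance. In an inhomogeneous gas they do not give the eigenvalues and eigenvectors of the density matrix, known as natural occupation numbers and natural orbitals \cite{Lowdin}. Those measure one-particle entanglement and govern the convergence of orbital expansions. For Coulomb systems the eigenvalues decay as $n^{-8/3}$ \cite{Sobolev,Fournais}, a consequence of the electron cusp and of Birman--Solomyak theory \cite{BS}. For contact interactions, the closest result we know is the $n^{-4/3}$ law of Cioslowski {\it et al.} for a solvable state of two trapped particles in 3D \cite{Contactium}.

In this paper, we strengthen the momentum tail to an operator relation, Eq. (\ref{tail}), valid for every state of finite energy. From it we obtain the natural occupation numbers, Eq. (\ref{occ}), the energy theorem in the natural basis, Eq. (\ref{energy}), and the sharp limit on the accuracy of any orbital basis, Eq. (\ref{optimal}). The last three depend on nonlinear functionals of the local contact, which do not appear in the earlier relations.

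\section{System Hamiltonian.}

We take $N=\Nup+\Ndown$ fermions, with $N_\sigma\ge1$, in a periodic square box of area $\Omega$, and set $\hbar=m=1$. Formally,
\be
H=\sum_{i=1}^N\frac{p_i^2}{2}+\mathcal W+\sum_\nu V_\nu,\qquad \mathcal W=\sum_{i=1}^N W(x_i),
\ee
where $W$ is real and bounded, $\nu$ runs over the $\uparrow\downarrow$ pairs, and $V_\nu$ has zero range and scattering length $a$. The dimer binding energy in the plane is $E_B=\kappa^2$, with $\kappa=2e^{-\gamma_E}/a$ and $\gamma_E$ Euler's constant.

We use the standard definition of this model \cite{DFT,DR,GL}, of which only the following formulas are needed. Fix a large $\mu>0$ and let $D=\sum_ip_i^2/2+\mu$. Let $\tau_\nu$ restrict a function to the configurations where the two members of $\nu$ coincide. The {\it finite-energy states}, which make up the form domain of $H$, are
\be
\psi=\phi+D^{-1}\sum_\nu\tau_\nu^*\xi_\nu,\qquad \phi\in H^1,\qquad \sum_{Q,\mathbf q}|\hat\xi_\nu(Q,\mathbf q)|^2\ln\rho<\infty. \label{state}
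\ee
The amplitude $\xi_\nu(x,X)$ depends on the position $x$ of the pair and the positions $X$ of the spectators, and it has the exchange symmetry of $\tau_\nu\phi$. The distribution $\tau_\nu^*\xi_\nu$ is $\xi_\nu$ times a delta function of the pair separation. When the pair has momenta $k$ and $Q-k$ and the spectators have momenta $\mathbf q$, its Fourier coefficient is $\Omega^{-1/2}\hat\xi_\nu(Q,\mathbf q)$. We have put $\rho=2+|Q|+|\mathbf q|$.

Such a state lies in the {\it domain of $H$} if $\phi\in H^2$ and it obeys the Bethe--Peierls condition
\be
\tau_\nu\phi=\Gamma\xi_\nu-\sum_{\nu'\ne\nu}\tau_\nu D^{-1}\tau_{\nu'}^*\xi_{\nu'},\qquad
\Gamma(Q,\mathbf q)=\lim_{K\to\infty}\Big[\frac{\ln(K/\kappa)}{2\pi}-\frac1\Omega\sum_{|k|\le K}\frac1D\Big]. \label{BP}
\ee
In that case $(H-\mathcal W+\mu)\psi=D\phi$.

Near a pair at distance $r$, $\psi$ behaves as $\xi_\nu\ln(a/r)/2\pi$. The local contact and the two integrals that we need are
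\be
C(x)=\sum_\nu\int|\xi_\nu(x,X)|^2\,dX,\qquad I=\int C\,d^2x,\qquad J=\int\sqrt C\,d^2x .
\ee
The contact density of ref. \cite{VZM} is $I/\Omega$. We assume that $\|\psi\|=1$ and $I>0$.

The one-body density matrix $\gamma_\sigma$ has trace $N_\sigma$ and diagonal $n_{k\sigma}=\langle k|\gamma_\sigma|k\rangle$. Its eigenvalues are $\lambda_{1\sigma}\ge\lambda_{2\sigma}\ge\dots$, with eigenvectors $u_{n\sigma}$. We drop $\sigma$ when a statement holds for either spin. The trace and Hilbert--Schmidt norms of operators are $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the system and the state, but not on momenta or cutoffs. We shall use repeatedly that
\be
D\gtrsim1+k^2,\qquad |D^{-1}-k^{-2}|\lesssim\rho/|k|^3\quad\text{for }|k|>2\rho. \label{Dbound}
\ee

\section{Operator tail.}

Let $\Pi_K$ project on one-particle momenta $|k|>K$, and let $\Pi_K^\perp=1-\Pi_K$. Every finite-energy state satisfies
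\be
\big\|\Pi_K\big(\gamma-p^{-2}C(x)p^{-2}\big)\Pi_K\big\|_1=o(K^{-2}),\qquad K\to\infty. \label{tail}
\ee
The second term has trace asymptotic to $I/4\pi K^2$, so the relative error vanishes.

To prove Eq. (\ref{tail}) for spin up, we factorize $\gamma=\Psi\Psi^*$ as in ref. \cite{Sobolev}. Here $\Psi$ has the kernel $\sqrt{\Nup}\,\psi$ and maps functions of the other $N-1$ coordinates to functions of the first up coordinate $x_1$. For each down coordinate $y_j$, let $A_j$ have the kernel $\sqrt{\Nup}\,\delta(x_1-y_j)\xi_{1j}$. We write
\be
\Psi=\sum_{j=1}^{\Ndown}S_j+R,\qquad S_j=p^{-2}A_j, \label{split}
\ee
with $p^{-2}$ set to zero on the constant mode. Then
\be
S_jS_j^*=p^{-2}c_jp^{-2},\qquad c_j(x)=\Nup\int|\xi_{1j}(x,X)|^2dX,\qquad \sum_jc_j=C, \label{SS}
\ee
where the last equality follows from the exchange symmetry.

We first show that $\||p|R\|_2<\infty$. The contribution of $\phi$ is finite by Eq. (\ref{state}). A pair $\nu$ that does not contain particle 1 contributes $|\hat\xi_\nu|^2$ with the weight
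\be
\sum_k\frac{k_1^2}{D^2}\lesssim\sum_k\frac{k_1^2}{(1+k_1^2+k^2)^2}\lesssim1. \label{sum1}
\ee
For $\nu=(1,j)$ the term $S_j$ has been subtracted, and by Eq. (\ref{Dbound}) the weight is
\be
\sum_{k\ne0}k^2|D^{-1}-k^{-2}|^2\lesssim\sum_{0<|k|\le2\rho}\frac1{k^2}+\sum_{|k|>2\rho}\frac{\rho^2}{k^4}\lesssim\ln\rho. \label{sum2}
\ee
Both contributions are finite by Eq. (\ref{state}). Hence
\be
\|\Pi_KR\|_2=o(K^{-1}),\qquad \|\Pi_KS_j\|_2\lesssim K^{-1}. \label{HS}
\ee
Next, let $Z$ be a projector on a set of momenta of the other particles. Suppose that $Z$, together with $|k_1|>K$, forces $\rho>K/2$ for the pair $(1,j)$. Only a vanishing tail of $\sum|\hat\xi_{1j}|^2$ then contributes, and
\be
\|\Pi_KS_jZ\|_2=o(K^{-1}). \label{Z}
\ee

For $j\ne l$, let $Z$ require the momentum of $y_l$ to exceed $K/2$ in modulus. We have
\be
\Pi_KS_jS_l^*\Pi_K=(\Pi_KS_jZ)(\Pi_KS_l)^*+(\Pi_KS_j)\big(\Pi_KS_l(1-Z)\big)^*.
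\ee
In $\Pi_KS_jZ$ a spectator momentum exceeds $K/2$, and in $\Pi_KS_l(1-Z)$ the pair momentum does. By Eqs. (\ref{HS}) and (\ref{Z}), this cross term has trace norm $o(K^{-2})$. So do all terms of $\Pi_K\Psi\Psi^*\Pi_K$ that contain $R$. The terms with $j=l$ add up to $\Pi_Kp^{-2}Cp^{-2}\Pi_K$ by Eq. (\ref{SS}). This proves Eq. (\ref{tail}), and spin down is treated in the same way.

The diagonal of Eq. (\ref{tail}) gives the familiar tail in the form
\be
\sum_{|k|>K}\Big|n_k-\frac{I}{\Omega k^4}\Big|=o(K^{-2}). \label{nk}
\ee
The operator relation also fixes the coherences between different momenta, on which all that follows depends.

\section{Coherent states.}

We evaluate traces by the coherent-state method \cite{Lieb}. Let $\Lambda$ be a large momentum and write $v=|k|/\Lambda$. Let $w$ be the normalized function whose Fourier coefficients are equal and positive for $|q|\le\sqrt\Lambda$ and zero otherwise. It is real, and $w^2$ tends to a delta function as $\Lambda\to\infty$. The states $f_{xk}(y)=e^{ik\cdot y}w(y-x)$ satisfy $\Omega^{-1}\sum_k\int d^2x\,|f_{xk}\rangle\langle f_{xk}|=1$. We define
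\be
Y^\flat(x,k)=\langle f_{xk}|Y|f_{xk}\rangle,\qquad \av{F}=\frac1{\Omega\Lambda^2}\sum_k\int F(x,k)\,d^2x .
\ee
Then $\av{Y^\flat}=\Lambda^{-2}\Tr Y$ and $\av{|Y^\flat|}\le\Lambda^{-2}\|Y\|_1$. A function of $v$ used as an operator means the corresponding momentum multiplier.

Consider $B=h_1(v)b(x)h_2(v)$, where $b$ is integrable and the $h_i$ are bounded, piecewise continuous and $O(v^{-2})$ at infinity. Let $\beta(x,k)$ be the same product regarded as a function. We claim that
\be
\sup_{\|Y\|\le1}\av{|(YB)^\flat-\beta Y^\flat|}\to0,\qquad\Lambda\to\infty. \label{symbol}
\ee
Suppose first that $b$ is a plane wave and that the $h_i$ are continuous with compact support. The state $f_{xk}$ is concentrated near $x$, and its momenta lie within $\sqrt\Lambda$ of $k$. Thus
\be
\|(B-\beta(x,k))f_{xk}\|\to0 \label{eigen}
\ee
uniformly, and this norm vanishes when $v$ exceeds a constant. Equation (\ref{symbol}) follows in this case.

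In general, both $\Lambda^{-2}\|B\|_1$ and $\av{|\beta|}$ are at most $\|h_1\|_\Lambda\|h_2\|_\Lambda\int|b|$. Here $\|h\|_\Lambda^2=(\Omega\Lambda^2)^{-1}\sum_k|h|^2$ is a Riemann sum for the squared $L^2$ norm of $h$. Approximating $b$ in $L^1$ and the $h_i$ in $L^2$ completes the proof of Eq. (\ref{symbol}).

For $0<\delta<1/2$ we now set
\be
\Pi=\Pi_{\delta\Lambda},\qquad\gamma_\delta=\Lambda^4\,\Pi\gamma\Pi,\qquad s_\delta(x,k)=C(x)\,v^{-4}\,\one(v>\delta).
\ee
Let $\theta(v)$ be bounded and piecewise continuous. Equations (\ref{tail}) and (\ref{symbol}) give
\be
\sup_{\|Y\|\le1}\av{|(Y\gamma_\delta\theta)^\flat-s_\delta\,\theta\,Y^\flat|}\to0. \label{rule}
\ee
From now on $o(1)$ refers to $\Lambda\to\infty$, a limit that is always taken first. Note that $\Tr\Pi^\perp\lesssim\delta^2\Lambda^2$ for large $\Lambda$.

\section{Occupation theorem.}

For every finite-energy state and either spin,
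\be
\lim_{n\to\infty}n^2\lambda_n=\Big(\frac J{4\pi}\Big)^2,\qquad
\frac1M\sum_{n\le M}|u_n(x)|^2\to\frac{\sqrt{C(x)}}J, \label{occ}
\ee
where the second limit, $M\to\infty$, holds in the weak sense. We will show more precisely that the first $M$ natural orbitals fill the phase-space region $|k|<k_M(x)$, with
\be
k_M(x)^2=\frac{4\pi M}J\sqrt{C(x)}. \label{kM}
\ee

The projector $P=\one(\gamma>\Lambda^{-4})$ minimizes
\be
\mathcal F(Y)=\Lambda^{-2}\Tr Y+\Lambda^2\Tr\gamma(1-Y)
\ee
among operators $0\le Y\le1$. We bound this minimum from both sides. Let $\chi=\one(v^4<C(x))$ and $\chi_\delta=\one(s_\delta>1)=\chi\,\one(v>\delta)$.

For the upper bound we take
\be
Y=\Pi^\perp+\Pi Y_0\Pi,\qquad Y_0=\frac1\Omega\sum_k\int d^2x\,\chi_\delta\,|f_{xk}\rangle\langle f_{xk}|.
\ee
Since $1-Y=\Pi(1-Y_0)\Pi$, Eq. (\ref{rule}) gives
\be
\mathcal F(P)\le\av{\chi_\delta+(1-\chi_\delta)\gamma_\delta^\flat}+O(\delta^2)=\av{\min(1,s_\delta)}+O(\delta^2)+o(1). \label{upper}
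\ee

For the lower bound, let $P'$ project on the sum of the ranges of $P$ and $\Pi^\perp$, and let $g=P'^\flat$. Then $P'-P$ is a projector of rank at most $\Tr\Pi^\perp$, and $1-P'=(1-P')\Pi$. Using $\gamma\ge0$ and Eq. (\ref{rule}), we find
\be
\mathcal F(P)\ge\mathcal F(P')-O(\delta^2)=\av{g+(1-g)s_\delta}-O(\delta^2)+o(1). \label{lower}
\ee
As $0\le g\le1$, the difference of the two integrands is $|g-\chi_\delta|\,|1-s_\delta|$. Therefore
\be
\av{|g-\chi_\delta|\,|1-s_\delta|}\le O(\delta^2)+o(1).
\ee
The region $|1-s_\delta|<\delta$ is a thin annulus for each $x$, and its total weight in $\av{\cdot}$ is $O(\delta)+o(1)$. It follows that $\av{|g-\chi_\delta|}\le O(\delta)+o(1)$. Replacing $g$ by $P^\flat$ and $\chi_\delta$ by $\chi$ costs $O(\delta^2)$. Letting $\delta\to0$, we conclude that $\av{|P^\flat-\chi|}\to0$.

In particular, $\Lambda^{-2}\Tr P$ has the same limit as $\av\chi$, which is $J/4\pi$. The number of eigenvalues above $t$ is thus asymptotic to $J/(4\pi\sqrt t)$. This is the first relation in Eq. (\ref{occ}).

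Let $P_M$ project on the first $M$ natural orbitals, and from here on choose
\be
\Lambda=(4\pi M/J)^{1/2}.
\ee
Then $\chi=\one(|k|<k_M(x))$ and $\Tr P=M+o(M)$. One of $P$ and $P_M$ contains the other, so that
\be
\av{|P_M^\flat-\chi|}\to0,\qquad\lambda_{M+1}\lesssim\Lambda^{-4}. \label{sea}
\ee
The sum $\Omega^{-1}\sum_kP_M^\flat(x,k)$ is the convolution of $\sum_{n\le M}|u_n|^2$ with $w^2$. Summing Eq. (\ref{sea}) over $k$ therefore proves the second relation in Eq. (\ref{occ}).

In the following sections $P'$ is built from $P_M$ in place of $P$. Since $P'-P_M\le1-P_M$, it satisfies
\be
\|(P'-P_M)\Psi\|_2^2\le\lambda_{M+1}\Tr\Pi^\perp\lesssim\delta^2\Lambda^{-2},\qquad
\av{|P'^\flat-\chi|}\le O(\delta^2)+o(1). \label{Pprime}
\ee

Equation (\ref{occ}) shows that the two spin components have the same asymptotic spectrum at any polarization, and that $\Tr\gamma^s$ is finite precisely for $s>1/2$. We also have $J^2\le\Omega I$, with equality only for uniform $C$. Combined with the adiabatic theorem $dE/d\ln a=I/2\pi$ \cite{Castin,VZM}, this gives
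\be
\frac{dE}{d\ln a}\ge\frac{8\pi}\Omega\lim_{n\to\infty}n^2\lambda_n .
\ee

The proof carries over to states of the form (\ref{state}) in a 3D box, with $\ln\rho$ replaced by $\rho$. The sums (\ref{sum1}) and (\ref{sum2}) become $O(\rho)$, so $\||p|R\|_2$ is still finite. The factor $K^{-1}$ in Eqs. (\ref{HS}) and (\ref{Z}) becomes $K^{-1/2}$, and the right-hand side of Eq. (\ref{tail}) becomes $o(K^{-1})$. One divides $\av\cdot$, $\|h\|_\Lambda^2$ and $\mathcal F$ by a further factor $\Lambda$, and $\delta^2$ is replaced by $\delta^3$. The result is
\be
\lambda_n\sim\Big(\frac1{6\pi^2n}\int C^{3/4}\,d^3x\Big)^{4/3}.
\ee
As a check, inserting the contact $C=(16\omega^2/\pi)e^{-2\omega x^2}$ of the two-particle state of ref. \cite{Contactium} gives $\sqrt{\lambda_n}\sim2^{7/3}3^{-5/3}\pi^{-5/6}n^{-2/3}$, which is the value found there.

\section{Energy theorem.}

Let $\psi$ be any state in the domain of $H$, stationary or not, and let $\varepsilon_{n\sigma}=\langle u_{n\sigma}|p^2/2+W|u_{n\sigma}\rangle$. Then $E=\langle H\rangle$ is given by
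\be
E=\lim_{M\to\infty}\bigg[\sum_\sigma\sum_{n\le M}\lambda_{n\sigma}\varepsilon_{n\sigma}-\frac I{4\pi}\ln\frac{4\pi M}{E_B\,\Omega_{\rm eff}}\bigg]. \label{energy}
\ee
The effective area is defined by the Shannon and R\'enyi-$1/2$ entropies of the distribution $c=C/I$,
\be
\ln\Omega_{\rm eff}=\frac{\mathcal S_1+\mathcal S_{1/2}}2,\qquad\mathcal S_1=-\int c\ln c\,d^2x,\qquad\mathcal S_{1/2}=2\ln\int\sqrt c\,d^2x .
\ee
Equivalently, the counterterm equals $(4\pi)^{-1}\int C\ln(k_M^2/\kappa^2)\,d^2x$. The proof has three steps.

{\it Plane waves.} We start from the known energy theorem \cite{Tanarxiv,Combescot,Castin,VZM},
\be
E=\langle\mathcal W\rangle+\lim_{K\to\infty}\bigg[\sum_\sigma\sum_{|k|\le K}\frac{k^2}2n_{k\sigma}-\frac I{2\pi}\ln\frac K\kappa\bigg], \label{pw}
\ee
and verify it on the whole domain of $H$. Let $T_K=\sum_i(k_i^2/2)\one(|k_i|\le K)$. The multiplier $\zeta_K=(T_K+\mu)/D$ lies in $(0,1]$ and tends to 1 pointwise. By Eq. (\ref{state}),
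\be
\langle\psi,(T_K+\mu)\psi\rangle=\langle\psi,\zeta_KD\phi\rangle+\sum_\nu\langle\phi,\zeta_K\tau_\nu^*\xi_\nu\rangle+\sum_{\nu\nu'}\langle\tau_\nu^*\xi_\nu,\zeta_KD^{-1}\tau_{\nu'}^*\xi_{\nu'}\rangle. \label{three}
\ee
Both $D\phi$ and $D^{-1}\tau_\nu^*\xi_\nu$ are square integrable. The first two terms therefore tend to $E-\langle\mathcal W\rangle+\mu$ and $\sum_\nu\langle\tau_\nu\phi,\xi_\nu\rangle$.

For $\nu\ne\nu'$ we use a Schur test of the kind found in ref. \cite{DFT}. Choose a particle $l$ in $\nu$ but not in $\nu'$, and a particle $l'$ in $\nu'$ but not in $\nu$. With $\omega_l=(1+k_l^2)^{1/2}$,
\be
2|\hat\xi_\nu\hat\xi_{\nu'}|\le\frac{\omega_{l'}}{\omega_l}|\hat\xi_\nu|^2+\frac{\omega_l}{\omega_{l'}}|\hat\xi_{\nu'}|^2,\qquad
\sum_{k_l}\frac{\omega_{l'}}{\omega_l(\omega_l^2+\omega_{l'}^2)}\lesssim1 .
\ee
These terms thus converge absolutely without $\zeta_K$, and we may replace $\zeta_K$ by 1 in the limit.

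For $\nu=\nu'$, the weight of $|\hat\xi_\nu|^2$ is $L_K=\Omega^{-1}\sum_k\zeta_K/D$. We have $\zeta_K=1$ for $|k|\le K-\rho$, and $\zeta_K\lesssim\rho^2/k^2$ for $|k|>K+\rho$. At fixed $\rho$, the momenta $|k|>K-\rho$ contribute $o(1)$, so that $L_K-\ln(K/\kappa)/2\pi\to-\Gamma$.

This difference is $O(\ln\rho)$ uniformly in $K\ge1$. Indeed, the momenta $|k|\le2\rho$ contribute $O(\ln\rho)$ to $L_K$, and those with $|k|>\max(2\rho,K-\rho)$ contribute $O(1)$. The rest give $\ln K/2\pi+O(\ln\rho)$ by Eq. (\ref{Dbound}). Dominated convergence now applies by Eq. (\ref{state}). After subtraction of $I\ln(K/\kappa)/2\pi$, the last term of Eq. (\ref{three}) cancels the second by the boundary condition (\ref{BP}). This proves Eq. (\ref{pw}).

{\it Finite entropy.} We next show that $C\ln C$ is integrable, using Rumin's splitting argument \cite{Rumin}. Regard $\xi(x)=(\xi_\nu(x,\cdot))_\nu$ as a vector with squared norm $C(x)$. For $b\ge1$, let $\xi^b$ retain only the $\lfloor b\Omega/4I\rfloor$ smallest pair momenta $Q$. The Cauchy--Schwarz inequality gives $\|\xi^b(x)\|^2\le b/4$. Hence $C\le4\|\xi(x)-\xi^b(x)\|^2$ wherever $C>b$.

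A momentum $Q$ is discarded only if $b\lesssim1+Q^2$. Integrating over $x$, and then over $b$ with the measure $db/b$, we obtain
\be
\int_{C>1}C\ln C\,d^2x\lesssim\sum_\nu\sum_{Q,\mathbf q}|\hat\xi_\nu|^2\ln\rho<\infty. \label{LlogL}
\ee

{\it Change of basis.} It remains to prove that, for either spin,
\be
\Delta_M\equiv\sum_{n\le M}\lambda_n\|\nabla u_n\|^2-\sum_{|k|\le\Lambda}k^2n_k\;\longrightarrow\;\frac1{8\pi}\int C\ln C\,d^2x. \label{Delta}
\ee
For $0<\epsilon<1$ we have $\Delta_M=t_1-t_2-t_3+t_4$, where
\begin{align}
t_1&=\sum_{1<v\le1/\epsilon}k^2n_k,&
t_2&=\sum_{v\le\epsilon}k^2\langle k|\gamma(1-P_M)|k\rangle,\nonumber\\
t_3&=\sum_{\epsilon<v\le1/\epsilon}k^2\langle k|\gamma(1-P_M)|k\rangle,&
t_4&=\sum_{v>1/\epsilon}k^2\langle k|\gamma P_M|k\rangle .
\end{align}
By Eq. (\ref{nk}), $t_1\to(I/2\pi)\ln(1/\epsilon)$. By Eq. (\ref{sea}), $0\le t_2\lesssim\epsilon^4$.

With $\theta=v^2\one(\epsilon<v\le1/\epsilon)$, we can write $t_3=\Lambda^2\Tr[(1-P_M)\Psi\Psi^*\theta]$. Take $\delta<\epsilon$. By Eqs. (\ref{HS}) and (\ref{Pprime}), replacing $P_M$ by $P'$ changes $t_3$ by at most
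\be
\Lambda^2\|(P'-P_M)\Psi\|_2\|\theta\Psi\|_2\lesssim\delta\epsilon^{-3}.
\ee
After this replacement, Eq. (\ref{rule}) gives
\be
\Lambda^{-2}\Tr[(1-P')\gamma_\delta\theta]=\av{(1-P'^\flat)s_\delta\theta}+o(1).
\ee
The weight $s_\delta\theta$ is at most $\epsilon^{-2}C(x)\one(v\le1/\epsilon)$, with $C$ integrable, and $|P'^\flat-\chi|\le1$. Equation (\ref{Pprime}) therefore allows us to replace $P'^\flat$ by $\chi$ as $\Lambda\to\infty$ and then $\delta\to0$. Carrying out the integral over $v$, we find
\be
t_1-t_3\to\frac1{2\pi}\int C\,\ln[C^{1/4}]_\epsilon\,d^2x,
\ee
where $[z]_\epsilon$ is the point of $[\epsilon,1/\epsilon]$ nearest to $z$. By Eq. (\ref{LlogL}), this tends to the right-hand side of Eq. (\ref{Delta}) as $\epsilon\to0$.

To bound $t_4$, put $K=\Lambda/\epsilon$. The singular value decomposition of $\Psi$ gives $P_M\Psi=\Psi\tilde P$, with $\tilde P$ a projector of rank $M$. Thus $t_4=\||p|\Pi_K\Psi\tilde P\|_2^2$. The part $R$ of Eq. (\ref{split}) contributes $o(1)$, because $\||p|R\|_2$ is finite.

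For $S_j$ we consider the shells $2^lK<|k|\le2^{l+1}K$, $l\ge0$. In the $l$th shell we split
\be
A_j=\one(C\le b_l)A_j+\one(C>b_l)A_j,\qquad b_l=2^l/\epsilon .
\ee
The first part has squared operator norm at most $b_l$, so it contributes $O(Mb_l/4^lK^2)$. For the second part we drop $\tilde P$. As $\sum k^{-2}=O(1)$ over a shell, it contributes $O(\int_{C>b_l}C)$. Summing over $l$ gives
\be
t_4\lesssim\epsilon+\int_{C>1/\epsilon}C\,(1+\ln C)\,d^2x+o(1).
\ee
This shows that every $\varepsilon_n$ is finite, and the bound vanishes as $M\to\infty$ and then $\epsilon\to0$. Equation (\ref{Delta}) is proved.

We now add Eq. (\ref{Delta}) over the two spins, with a factor $1/2$, and use Eq. (\ref{pw}) at $K=\Lambda$. Since $W$ is bounded, its expectation values in the natural orbitals sum to $\langle\mathcal W\rangle$. The counterterm becomes
\be
\frac I{2\pi}\ln\frac\Lambda\kappa+\frac1{8\pi}\int C\ln C\,d^2x=\frac I{4\pi}\ln\frac{4\pi M}{E_B\,\Omega_{\rm eff}},
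\ee
which establishes Eq. (\ref{energy}).

In a homogeneous state the natural orbitals are plane waves and $\Omega_{\rm eff}=\Omega$, so the energy theorem of ref. \cite{VZM} is recovered. For any nonuniform contact, $\Omega_{\rm eff}<\Omega$. A Gaussian profile $C\propto e^{-x^2/\ell^2}$ in a large box, for instance, has $\Omega_{\rm eff}=2\pi\sqrt e\,\ell^2$.

Equations (\ref{tail}), (\ref{occ}) and (\ref{energy}) also hold for statistical mixtures in which the relevant norms of $\phi$ and $\xi_\nu$ have finite mean squares. One includes the label of the mixture among the spectator variables, and the proofs are unchanged.

\section{Optimal truncation.}

Choose any $M$ orbitals for each spin, and let $\mathcal P=\mathcal P_\uparrow\mathcal P_\downarrow$ project on the many-body states built from them. The smallest infidelity between a pure finite-energy state $\psi$ and a state of this space is $\|(1-\mathcal P)\psi\|^2$. Let $\eta_M$ be its infimum over all choices of orbitals. Then
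\be
\lim_{M\to\infty}M\eta_M=\Big(\frac J{4\pi}\Big)^2, \label{optimal}
\ee
and the natural orbitals attain this limit. For $N>2$ they need not be optimal at finite $M$ \cite{Giesbertz}. Note that by Eq. (\ref{occ}) each spin discards a one-body weight $\sum_{n>M}\lambda_n\sim(J/4\pi)^2/M$. Equation (\ref{optimal}) says that the two losses do not add, because the discarded atoms come in pairs.

For the lower bound, enlarge the chosen spin-up space by the range of $\Pi^\perp$. Its dimension is then at most $M'=M[1+O(\delta^2)]$. Let $\mathcal N$ count the up particles outside it, so that
\be
1-\mathcal P\ge\one(\mathcal N\ge1)\ge\mathcal N-\tfrac12\mathcal N(\mathcal N-1).
\ee
The variational principle for sums of eigenvalues gives $\langle\mathcal N\rangle\ge\sum_{n>M'}\lambda_n$.

If $\Nup=1$ the last term is zero. Otherwise $\langle\mathcal N(\mathcal N-1)\rangle\le\Nup\|\Pi\Psi Z\|_2^2$, where $Z$ requires the second up particle to have momentum above $\delta\Lambda$. This bound does not depend on the orbitals, and it is $o(1/M)$ by Eqs. (\ref{HS}) and (\ref{Z}). Letting $\delta\to0$ gives $\liminf M\eta_M\ge(J/4\pi)^2$.

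For the upper bound we use the natural orbitals, and abbreviate $P_{M\sigma}$ to $P_\sigma$. From $1-\mathcal P=(1-\mathcal P_\downarrow)+(1-\mathcal P_\uparrow)\mathcal P_\downarrow$ and a union bound,
\be
\|(1-\mathcal P)\psi\|^2\le\sum_{n>M}\lambda_{n\downarrow}+\|(1-P_\uparrow)\Psi\bar{\mathcal P}_\downarrow\|_2^2, \label{union}
\ee
where the bar denotes complex conjugation. We must show that the last term is $o(\Lambda^{-2})$. Write
\be
(1-P_\uparrow)\Psi=(P'-P_\uparrow)\Psi+(1-P')\Pi R+\sum_j(1-P')\Pi S_j .
\ee
The first two terms have norms $O(\delta/\Lambda)$ and $o(1/\Lambda)$. In the $j$th remaining term we use $1-P'\le1-P_\uparrow$, and keep only the factor of $\bar{\mathcal P}_\downarrow$ that acts on $y_j$.

Expand $\sqrt{\Nup}\,\xi_{1j}(x,\cdot)$ in an orthonormal basis of spectator functions, with coefficients $b_\alpha(x)$. The squared norm of the $j$th term is then at most
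\be
\Lambda^{-4}\sum_\alpha\|(1-P_\uparrow)\,h\,b_\alpha\,\bar P_\downarrow\|_2^2,\qquad h=v^{-2}\one(v>\delta).
\ee
We have $\Lambda^{-2}\|hb\|_2^2=\|h\|_\Lambda^2\int|b|^2$ and $\sum_\alpha\int|b_\alpha|^2<\infty$. By approximation, it suffices to treat a single $B=hb$, with $b$ a plane wave and $h$ continuous with compact support. For such $B$,
\be
\Lambda^{-2}\|(1-P_\uparrow)B\bar P_\downarrow\|_2^2=\av{\|(1-P_\uparrow)B\bar P_\downarrow f_{xk}\|^2}. \label{last}
\ee

Where $\chi=0$, the integrand is $O(\bar P_\downarrow^\flat)$. Where $\chi=1$, we write $\bar P_\downarrow f=f-(1-\bar P_\downarrow)f$ and use Eq. (\ref{eigen}). The integrand is then $\lesssim(1-\bar P_\downarrow^\flat)+(1-P_\uparrow^\flat)+o(1)$. Finally, $\bar P_\downarrow^\flat(x,k)=P_\downarrow^\flat(x,-k)$, and $\chi$ is even in $k$ and the same for both spins. Equation (\ref{sea}) shows that Eq. (\ref{last}) tends to zero. Letting $\delta\to0$ in the resulting bound on Eq. (\ref{union}) completes the proof of Eq. (\ref{optimal}).

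For comparison, the $M$ lowest plane waves discard a one-body weight asymptotic to $\Omega I/16\pi^2M$, by Eq. (\ref{nk}). Optimizing the orbitals reduces this weight by the factor $J^2/\Omega I$, but no choice of orbitals improves the power $1/M$.

\section{Conclusions.}

The local contact determines the whole high-momentum block of the one-body density matrix of the 2D Fermi gas. As a result, the natural orbitals fill a local Fermi sea whose density is proportional to $\sqrt{C(x)}$. This fixes the decay of the occupation numbers, the counterterm in the energy theorem and the best accuracy of any orbital expansion. The known momentum tail is the diagonal of our operator relation, and the known energy theorem is the homogeneous case of Eq. (\ref{energy}).

Our proofs assume a fixed particle number, a finite box and a bounded potential, and they give no convergence rates. A trap in the infinite plane would require additional decay estimates on the state. The 3D analog of Eq. (\ref{energy}) also remains open, since its linearly divergent counterterm calls for the spectral asymptotics beyond leading order.

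\end{document}
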